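\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{On the mim-width of $H$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $H$-graph is an intersection graph of connected subgraphs of a subdivision of $H$. Fomin, Golovach and Raymond proved that, given such a representation, one can compute a vertex ordering of mim-width at most $2\|H\|$, where $\|H\|$ counts the edges of $H$. We improve both the hypothesis and the bound.

First, the representation is not needed. A single polynomial-time algorithm, which receives neither $H$ nor a representation, orders every $H$-graph with mim-width at most $4\|H\|+5$. For every $H$, its guarantee is within a factor $16$ of the largest mim-width of an $H$-graph.

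Second, when a representation is given, we lower $2\|H\|$ to $(6\|H\|+2)/5$. The constant $6/5$ cannot be replaced by $1$, or even by $1.059$.

Third, if $H$ is a tree with $\ell$ leaves, then the largest mim-width of an $H$-graph is exactly $\lceil \ell/2\rceil$. The best previous upper bound was $\ell-1$.
\end{abstract}

\section{Introduction}

B\'{\i}r\'o, Hujter and Tuza \cite{BHT} defined an $H$-graph as an intersection graph of connected subgraphs of a subdivision of a multigraph $H$. A single edge gives the interval graphs, a cycle gives the circular-arc graphs, and the trees together give the chordal graphs. The algorithmic theory of these classes was started by Chaplick, T\"opfer, Voborn\'{\i}k and Zeman \cite{CTVZ}.

Many of the resulting algorithms have a common explanation in the mim-width of Vatshelle \cite{Vat}. Extending work of Belmonte and Vatshelle \cite{BV}, Fomin, Golovach and Raymond \cite[Theorem~1]{FGR} showed how to turn an $H$-representation into a vertex ordering of mim-width at most $\max\{1,2\|H\|\}$. To our knowledge this is still the best bound for general $H$. For a tree with $\ell\ge2$ leaves, Bonomo-Braberman, Brettell, K\"ohler, Munaro and Paulusma \cite{BBKMP} lowered it to $\ell-1$.

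The need for a representation is a serious restriction. Recognizing $H$-graphs is NP-complete as soon as $H$ has a diamond minor \cite{CTVZ}, and deciding whether the mim-width is at most a given constant is NP-complete too \cite{BBD}. This leads to our first question.
\begin{itemize}
\item Can a decomposition of small mim-width be found from the graph alone?
\end{itemize}
It can. Theorem~\ref{thm:free} gives a greedy algorithm that returns an ordering of mim-width at most $4\|H\|+5$, and the degree of its running time does not depend on $H$. Some problems were already known to be tractable without a representation, for instance through minimal separators \cite{CTVZ,FGR}. Now this holds for every problem that is tractable when a decomposition of bounded mim-width is given.

Let $\mu(H)$ be the largest mim-width of an $H$-graph. Our second question concerns this number.
\begin{itemize}
\item What is the true value of $\mu(H)$?
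\end{itemize}
For connected $H$ with at least one edge, the relevant quantity is
\[
\ell(H)=2+\sum_{u\in V(H)}\max\{\deg(u)-2,\,0\},
\]
which for a tree is the number of leaves. We prove that $\lceil \ell(H)/2\rceil\le\mu(H)\le\ell(H)$ for every $H$, and that the lower bound is the exact value for every tree. In terms of edges we prove $\mu(H)\le(6\|H\|+2)/5$, and $\mu(H)=(1+o(1))\|H\|$ for leafless $H$ of growing average degree. This suggests that $\|H\|$ is the right general bound. We disprove that: there are arbitrarily large $H$ with $\mu(H)>1.059\|H\|$. Table~\ref{tab} collects the results.

Two gaps remain. We locate the best asymptotic constant in front of $\|H\|$ only between $1.059$ and $1.2$. Also, without a representation our constant is $4$, which is worse than the constant $2$ that \cite{FGR} obtain with one.

\begin{table}[h]
\centering
\begin{tabular}{|lllll|}
\hline
Host & Repr. & Earlier bound & New bound & Ref.\\
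\hline
any $H$ & no & -- & $\le\min\{4\|H\|+5,\ 8\ell(H)-3\}$ & Thm.~\ref{thm:free}\\
any $H$ & yes & $\le2\|H\|$ \cite{FGR} & $\le\min\{(6\|H\|+2)/5,\ \ell(H)\}$ & Thm.~\ref{thm:upper}\\
tree & no & $\le\ell(H)-1$ \cite{BBKMP} & $\le\lceil\ell(H)/2\rceil$ & Thm.~\ref{thm:tree}\\
\hline
any $H$ & & -- & $\mu(H)\ge\lceil\ell(H)/2\rceil$ & Thm.~\ref{thm:lower}\\
some $H$ & & -- & $\mu(H)>1.059\|H\|$ & Thm.~\ref{thm:const}\\
\hline
\end{tabular}
\caption{Bounds on mim-width. The second column says whether the algorithm needs a representation.}
\label{tab}
\end{table}

\paragraph{Organization of the paper.}
Section~\ref{sec:def} fixes the terminology. The algorithm that needs no representation is in Section~\ref{sec:free}. Sections~\ref{sec:upper} and~\ref{sec:tree} give the upper bounds for general hosts and for trees, and Section~\ref{sec:lower} gives the lower bounds.

\section{Definitions}\label{sec:def}

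\paragraph{Basics.}
We write $|H|$ and $\|H\|$ for the numbers of vertices and edges of $H$. The host $H$ is loopless and may have parallel edges. We assume that it is connected and has an edge. This costs nothing, because the components of an $H$-graph can be decomposed separately. If $H$ has $d_1$ leaves and $\beta=\|H\|-|H|+1$, then summing the degrees gives $\ell(H)=2\beta+d_1$.

\paragraph{$H$-graphs.}
A \emph{representation} of $G$ consists of a subdivision $F$ of $H$ and a non-empty connected set $M_v\subseteq V(F)$, the \emph{model} of $v$, for each $v\in V(G)$. Two vertices are adjacent exactly when their models meet. As in \cite{FGR}, the vertices of $F$ are called \emph{nodes}, and those of $H$ are \emph{branching nodes}. The path of $F$ that replaces an edge $e$ is $P_e$. A vertex of $G$ is \emph{outer} if its model contains a branching node, and \emph{inner} otherwise. The model of an inner vertex is a subpath of the interior of some $P_e$.

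\paragraph{Mim-width.}
A \emph{cut} is a bipartition $(A,B)$ of $V(G)$. A \emph{matching} of the cut is a family of \emph{pairs} $(a_1,b_1),\dots,(a_k,b_k)\in A\times B$ such that $a_i$ is adjacent to $b_j$ if and only if $i=j$. The \emph{width} of the cut is the largest possible $k$.

A \emph{branch decomposition} is a tree with leaf set $V(G)$ whose other vertices have degree $3$. Each of its edges defines a cut, and its width is the largest width of these cuts. The \emph{mim-width} of $G$ is the least width of a branch decomposition. A \emph{layout} is an ordering of $V(G)$, and its width is the largest width of a cut in which $A$ is a prefix. A layout of width at most $w\ge1$ gives a caterpillar branch decomposition of width at most $w$.

An interval graph sorted by left endpoints has width at most $1$ \cite{BV}. Indeed, if $b_i$ starts no later than $b_j$, then $a_j$ starts no later than $b_i$ and reaches $b_j$, so it meets $b_i$.

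\paragraph{Contacts.}
Given a representation and a matching, we fix a node $p_i\in M_{a_i}\cap M_{b_i}$ for every $i$ and call it the \emph{contact} of the $i$-th pair. Since $M_{a_i}\cap M_{b_j}=\emptyset$ for $i\ne j$, \emph{the contact of a pair lies in no model of another pair}. We use this constantly.

\section{$H$-graphs can be decomposed without a representation}\label{sec:free}

The algorithm of this section only tests whether a graph is an interval graph and whether it has three independent vertices. A representation appears in the analysis alone.

\begin{theorem}\label{thm:free}
There is a polynomial-time algorithm that, given a graph $G$ and nothing else, returns a layout of $G$ with the following property. For every $H$ such that $G$ is an $H$-graph, the layout has width at most $\min\{4\|H\|+5,\ 8\ell(H)-3\}$.
\end{theorem}

\begin{proof}
Let $R$ be the set of vertices not yet placed; initially $R=V(G)$. While $R\ne\emptyset$, apply the first rule that is possible.
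\begin{enumerate}
\item If a component of $G[R]$ is an interval graph, compute an interval model of it and append its vertices in order of left endpoints.
\item If some $v\in R$ has no three independent vertices in $N[v]\cap R$, append $N[v]\cap R$ in any order. We call $v$ the \emph{pivot}.
\item Append all of $R$ in any order.
\end{enumerate}
Interval models can be found in linear time \cite{BL}, so this takes polynomial time.

Fix an $H$-representation of $G$, a prefix $A$ of the layout, and a matching of $(A,B)$ with $k$ pairs. If $a_i$ was placed by Rule~1, then $b_i$ belongs to the same interval component, so this is the component split by the cut. Hence at most one pair has $a_i$ placed by Rule~1.

We may therefore assume that some vertex of $A$ was placed by Rule~2 or~3. Consider the last application of one of these rules that placed a vertex of $A$. Let $R_0$ be the value of $R$ just before it, and let $Z$ be the set it appended. Then $B\subseteq R_0$, and no component of $G[R_0]$ is an interval graph.

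Assign each contact to one path $P_e$ containing it. Call a pair \emph{middle} if its contact is neither the first nor the last one assigned to its path. At most $2\|H\|$ pairs are not middle. The models of a middle pair avoid the two neighboring contacts, so they lie strictly between them. In particular, both vertices of a middle pair are inner.

\begin{claim}\label{cl:new}
At most four middle pairs have $a_i\in Z$.
\end{claim}
\begin{proof}
Suppose there is a middle pair, so that $R_0$ contains an inner vertex. Choose an inner vertex $v\in R_0$ with an inclusion-minimal model. The model of each vertex of $N[v]\cap R_0$ contains an end of the path $M_v$, so $N[v]\cap R_0$ is a union of two cliques. Thus Rule~2 was applicable, and $Z$ has no three independent vertices.

On each $P_e$, list the middle pairs with $a_i\in Z$ in the order of their contacts, and keep the first, the third, and so on. Two kept models on the same path are separated by a contact. So the kept vertices $a_i$ are independent, and we kept at least half of them.
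\end{proof}

\begin{claim}\label{cl:old}
On each $P_e$, at most two middle pairs have $a_i\notin R_0$.
\end{claim}
\begin{proof}
Let $U$ be the union of the models of the vertices of $R_0$. Each component of $G[R_0]$ contains an outer vertex, since otherwise it would be an interval graph. Hence every node of $U$ on $P_e$ is joined to an end of $P_e$ within $U\cap V(P_e)$. So $V(P_e)\setminus U$ is a possibly empty subpath, which we call the \emph{gap}.

Consider a middle pair on $P_e$ with $a_i\notin R_0$. The vertex $a_i$ has the neighbor $b_i\in R_0$, so it was placed by Rule~2, say with pivot $v$. The model $M_v$ meets $M_{a_i}$. It avoids $U$, because $R_0$ is disjoint from $N[v]$. Thus the path $M_{a_i}$ meets the gap, while its contact lies in $U$. If two such contacts were on the same side of the gap, the model $M_{a_i}$ of the farther one would contain the nearer one. So each side has at most one.
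\end{proof}

Every remaining middle pair has $a_i$ placed by Rule~1. Therefore
\[
k\le 2\|H\|+4+2\|H\|+1=4\|H\|+5.
\]

For the second bound, suppress nodes of degree two with two distinct neighbors for as long as possible. The graph $G$ is an $H^\circ$-graph for the resulting host $H^\circ$, and $\beta$, $d_1$ and $\ell=\ell(H)$ are unchanged. It suffices to show that $\|H^\circ\|\le2\ell-2$. This holds if $H^\circ$ is a cycle of length two. Otherwise the nodes of degree two lie on edge-disjoint cycles of length two, one for each node, so there are at most $\beta$ of them. At most $\ell-2$ nodes have degree three or more. Hence
\[
\|H^\circ\|=|H^\circ|-1+\beta\le(\ell-2+d_1+\beta)-1+\beta=2\ell-3.\qedhere
\]
\end{proof}

Given an $n$-vertex graph with a branch decomposition of width $w\ge1$, every fixed locally checkable vertex subset or vertex partitioning (\textsf{LC-VSP}) problem can be solved in time $n^{O(w)}$ \cite{BV,BTV}. So can \textsc{Longest Induced Path} and \textsc{Induced Disjoint Paths} \cite{JKT}. The following was proved in \cite{FGR}, with exponent $O(\|H\|)$, for inputs that come with a representation.

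\begin{corollary}
Every fixed \textsf{LC-VSP} problem, \textsc{Longest Induced Path} and \textsc{Induced Disjoint Paths} can be solved in time $n^{O(\ell(H))}$ on $n$-vertex $H$-graphs. Neither $H$ nor a representation has to be given.
\end{corollary}

\section{$H$-graphs have mim-width at most $(6\|H\|+2)/5$}\label{sec:upper}

We describe two layouts and use the better one. The first is the layout of \cite{FGR}, with ties broken consistently and a sharper analysis. The second puts half of the edges of $H$ at each end of the ordering.

Let $\varepsilon(H)=1$ if all degrees of $H$ are even and $\|H\|$ is odd, and let $\varepsilon(H)=0$ otherwise. Define
\[
s(H)=\varepsilon(H)+\sum_{u:\ \deg(u)\ge2}\lceil\deg(u)/2\rceil .
\]
Hosts with one edge give interval graphs, so we leave them aside.

\begin{theorem}\label{thm:upper}
Let $\|H\|\ge2$. From an $H$-representation of $G$ one can compute in polynomial time a layout of width at most
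\[
\min\{\ell(H),\,s(H)\}\ \le\ \frac{6\|H\|+2}{5}.
\]
\end{theorem}

\begin{proof}
We construct the two layouts in turn.

\begin{claim}
A layout of width at most $\ell(H)$ can be computed in polynomial time.
\end{claim}
\begin{proof}
List the nodes of $F$ as $x_1,x_2,\dots$ in breadth-first order. The \emph{rank} of a vertex is the least index of a node in its model. Sort $V(G)$ by rank.

Consider a prefix $A$ whose last vertex has rank $t$, and a matching with $k\ge2$ pairs. Every $M_{a_i}$ meets $\{x_1,\dots,x_t\}$, and none of $x_1,\dots,x_{t-1}$ is a contact. Let $X=\{x_1,\dots,x_{t-1}\}$ if $x_t$ is a contact, and $X=\{x_1,\dots,x_t\}$ otherwise. Then $M_{a_i}$ meets $X$ whenever $p_i\ne x_t$. So $X$ is non-empty and connected, and it contains no contact.

Each $p_i$ is reached from $X$ by a path that avoids the other contacts. This path is a single edge if $p_i=x_t$, and lies in $M_{a_i}$ otherwise. Adding these paths without their last nodes to $X$, we get a connected set that contains no contact and is adjacent to all of them. Hence $F$ contains a tree in which all $k$ contacts are leaves. A tree $T$ with an edge has $2+\sum_x\max\{\deg_T(x)-2,0\}$ leaves, so $k\le\ell(H)$.
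\end{proof}

\begin{claim}
A layout of width at most $s(H)$ can be computed in polynomial time.
\end{claim}
\begin{proof}
We first color the edges of $H$ \emph{left} and \emph{right} by the usual Euler tour argument. If there are nodes of odd degree, join them all to a new node and start the tour there. Color the edges alternately along the tour. Every node $u$ of $H$ then has at most $\lceil\deg(u)/2\rceil$ edges of each color, except that one node may have one more when $\varepsilon(H)=1$.

Extend $F$ by one node beyond each leaf, so that no model contains a leaf. Direct each $P_e$ so that its last node is not a leaf. Let $\sigma_e$ list the inner vertices on $P_e$, sorted by the last node of their models. The layout consists of:
\begin{itemize}
\item the lists $\sigma_e$ of the left edges, one after another;
\item the outer vertices, in any order;
\item the reversed lists $\sigma_e$ of the right edges, one after another.
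\end{itemize}
Reversing the layout exchanges left and right. So it is enough to treat a prefix $A$ that contains no inner vertex of a right edge.

Take a matching of $(A,B)$. We charge each pair to a branching node $u$ or to an incidence $(u,e)$, as follows.
\begin{enumerate}
\item If $p_i$ is a branching node $u$, charge $u$.
\item If $p_i$ is interior to $P_e$ and $e$ is right, then $a_i$ is outer. So $M_{a_i}$ contains the subpath of $P_e$ from $p_i$ to an end $u$. Charge $(u,e)$.
\item If $p_i$ is interior to $P_e$, $e$ is left and $b_i$ is outer, then $M_{b_i}$ contains the subpath of $P_e$ from $p_i$ to an end $u$. Charge $(u,e)$.
\item If $p_i$ is interior to $P_e$, $e$ is left and $b_i$ is inner, then $A$ contains no outer vertex and the cut splits $\sigma_e$. Charge $(u,e)$, where $u$ is the last node of $P_e$.
\end{enumerate}

No incidence is charged twice. For two charges of type 2, or two of type 3, the subpath from the contact farther from $u$ would contain the other contact. Now let one of the two charges have type 4, and let $q$ be the last node of the model of the last vertex of $A$. Both contacts lie on $P_e$ at or before $q$. Both models $M_{b_i}$ contain the subpath from their contact to $q$. Again one of them contains the other contact.

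Fix a branching node $u$. Charges of types 2 and 3 cannot both occur at $u$, since then $u\in M_{a_i}\cap M_{b_j}$ with $i\ne j$. A charge of type 1 at $u$ excludes all other charges of types 1--3 there. If type 4 occurs at all, then types 1 and 2 do not occur. So $u$ and its incidences receive either a single charge or charges on edges of one color only. Leaves receive nothing. Summing over $u$ gives $s(H)$.
\end{proof}

It remains to prove the inequality. If $\varepsilon(H)=1$, then $\|H\|\ge3$ and $s(H)=\|H\|+1\le(6\|H\|+2)/5$. Otherwise, summing over the nodes of degree at least two,
\[
\min\{\ell(H),s(H)\}\le\frac{\ell(H)+4s(H)}5\le\frac25+\sum_u\frac{(\deg(u)-2)+2(\deg(u)+1)}5\le\frac{6\|H\|+2}5.\qedhere
\]
\end{proof}

\section{The optimal bound for trees}\label{sec:tree}

We now let the host be a tree. The \emph{leafage} of a chordal graph is the least number of leaves of a tree that hosts it. For a connected chordal graph, a representation with this number of leaves can be computed in polynomial time \cite{HS}, so none has to be supplied.

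\begin{theorem}\label{thm:tree}
Given a chordal graph of leafage at most $\ell$, where $\ell\ge2$, one can compute in polynomial time a branch decomposition of width at most $\lceil\ell/2\rceil$ and a layout of width at most $\lceil\ell/2\rceil+1$.
\end{theorem}

The plan is to send half of the leaves to each side and to let every other node follow the majority of the leaves below it. Ties are the only obstacle. Our first lemma shows that there need be at most one. When the leaves of a rooted tree are colored left and right, a node is \emph{tied} if it has equally many leaves of each color below it.

\begin{lemma}\label{lem:color}
Let $T$ be a rooted tree with $n$ leaves in which every other node has two children. Let $s\ne t$ be non-negative integers with $s+t=n$. One can color $s$ leaves left and $t$ leaves right, in polynomial time, so that at most one node is tied.
\end{lemma}

\begin{proof}
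We use induction on $n$, the case $n=1$ being trivial. Assume $s>t$. Let the two subtrees of the root be $T_1$ and $T_2$, with $n_1\ge n_2$ leaves. A subtree with leaves of one color has no tied node.

If $n_2\le t$, color $T_2$ right and apply induction to $T_1$ with $(s,t-n_2)$. So let $n_2>t$, which gives $s>n_1$. If $s-n_i\ne t$ for some $i$, color $T_i$ left and apply induction to the other subtree with $(s-n_i,t)$. The remaining case is $n_1=n_2=2t$ and $s=3t$.

Suppose that some node of $T_i$ has two children with different numbers of leaves below them. Let $j$ be the smaller number, so that $1\le j<t$. Color those $j$ leaves right and the rest of $T_i$ left. No node of $T_i$ is tied. Apply induction to the other subtree with $(t+j,t-j)$.

If there is no such node, color $T_1$ left. The root of $T_2$ has two subtrees with $t$ leaves each; color one left and the other right. Only the root of $T_2$ is tied.
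\end{proof}

Next, let $G$ be represented in a rooted tree $F$, and let $F_x$ be the subtree rooted at $x$. A \emph{labeling} gives each node $x$ two distinct non-negative integers $\lambda(x)$ and $\rho(x)$ such that
\[
\lambda(x)\ge\sum_{x'\text{ child of }x}\lambda(x')\qquad\text{and}\qquad\rho(x)\ge\sum_{x'\text{ child of }x}\rho(x').
\]
A node is \emph{left} if $\lambda(x)>\rho(x)$, and \emph{right} otherwise. The \emph{top} of a vertex is the node of its model closest to the root, and the vertex is left or right according to its top.

Fix an ordering of $V(G)$ by non-increasing depth of the top. Let $V_x$ be the set of vertices with top in $F_x$. Let $L_x$ and $R_x$ list its left and its right vertices in the fixed order. A vertex \emph{enters} $F_x$ if its model contains $x$ and the parent of $x$.

\begin{lemma}\label{lem:label}
For every node $x$ and every matching of a cut $(A,B)$, the following hold.
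\begin{itemize}
\item[(a)] If $A\cap V_x$ is a prefix of $L_x$ and no $a_i$ enters $F_x$, then $F_x$ contains at most $\lambda(x)$ contacts.
\item[(b)] If $B\cap V_x$ is a prefix of $R_x$ and no $b_i$ enters $F_x$, then $F_x$ contains at most $\rho(x)$ contacts.
\end{itemize}
\end{lemma}

\begin{proof}
We prove both statements by induction on the height of $x$. By symmetry we only give the step for (a). If no $M_{a_i}$ contains $x$, then $x$ is not a contact, and we sum (a) over the children.

Otherwise $x$ is the top of some $a_i$, so $x$ is left. For each child $x'$, all of $L_{x'}$ precedes $a_i$, and hence $B\cap V_{x'}=R_{x'}$. Delete the pair $(a_i,b_i)$. No remaining $M_{b_j}$ contains $x$, so $x$ is not a remaining contact and (b) applies to the children. Thus $F_x$ contains at most $1+\rho(x)\le\lambda(x)$ contacts.
\end{proof}

Note that when $A\cap V_x=L_x$, the prefix conditions of (a) and (b) both hold.

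\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For $\ell=2$ the graph is an interval graph. So let $w=\lceil\ell/2\rceil\ge2$ and compute a representation in a tree $F$ with at most $\ell$ leaves. Add unused leaves until there are exactly $2w$. Replace each node of degree more than three by a path of nodes of degree three, and put that path into every model that contained the node.

Color one leaf left, root $F$ there, and ignore this leaf and the nodes of degree two. Lemma~\ref{lem:color} with $(s,t)=(w-1,w)$ colors the other leaves, giving $w$ leaves of each color in total. If a node $z$ is tied, let $y$ be its nearest proper ancestor of degree three. If none is tied, let $y=z$ be any node of degree three. Let $P$ be the $y$--$z$ path. For every edge outside $P$, each of its two sides has different numbers of left and right leaves.

Now root $F$ at $y$. Let $\lambda(x)$ and $\rho(x)$ count the left and right leaves in $F_x$, and add $1$ to $\lambda(x)$ for each $x\in V(P)$. This is a labeling in which all nodes of $P$ are left. The root has labels $(w+1,w)$. If $y\ne z$, the other nodes of $P$ have labels $(t+1,t)$ for some $1\le t\le w-1$.

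Let $K$ be the set of vertices whose models contain all of $P$. Their top is $y$, so we may put them last in the fixed ordering. By Lemma~\ref{lem:label} applied at $y$, the list $L_y$ followed by the reverse of $R_y$ is a layout of width at most $w+1$.

To reach width $w$, let $y'$ be the neighbor of $y$ on $P$ and let $Z=L_{y'}$; if $y=z$, let $Z$ be empty. Let $Y$ be the list $L_y$ without $Z$ and $K$. Take the caterpillar that follows $Y$, then $K$, then the reverse of $R_y$. Between $Y$ and $K$, attach a second caterpillar that follows $Z$. Apart from single vertices, this decomposition has four kinds of cuts.

Call the components of $F-V(P)$ \emph{branches}. Over the roots of the branches, both $\lambda$ and $\rho$ sum to $w$. Since $\lambda\ne\rho$ at each root, $\min\{\lambda,\rho\}$ sums to at most $w-1$. Below, $k$ is the size of a matching of the cut, and (a), (b) refer to Lemma~\ref{lem:label}.

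\medskip\noindent\textbf{Case 1.} \emph{$B$ is a prefix of $R_y$.} Every $M_{b_i}$ lies within a branch, so (b) gives $k\le w$.

\medskip\noindent\textbf{Case 2.} \emph{$A$ is a prefix of $Z$.} Every $M_{a_i}$ lies in $F_{y'}$, so (a) gives $k\le t+1\le w$.

\medskip\noindent\textbf{Case 3.} \emph{$A$ is a prefix of $Y$.} If no $M_{a_i}$ contains $y$, then each lies within a branch attached to $y$, and (a) gives $k\le w$.

Otherwise $y\ne z$, and $A\cap V_x=L_x$ for both branches $F_x$ attached to $y$. Every $M_{a_i}$ that meets $P$ does so in an initial segment avoiding $z$. Delete a pair for which this segment is longest. No remaining contact lies on $P$, and no remaining $M_{b_j}$ contains $y$. All remaining contacts are in the two branches at $y$, so (b) gives $k\le1+(w-t)\le w$.

\medskip\noindent\textbf{Case 4.} \emph{$A$ consists of $Y$, $Z$ and a prefix of $K$.} Here $A\cap V_x=L_x$ for every branch $F_x$. If no $M_{a_i}$ meets $P$, or no $M_{b_i}$ does, then (a) or (b) gives $k\le w$.

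Otherwise, every $b_j$ whose model meets $P$ is in $K$, so it is adjacent to every $a_i$ whose model meets $P$. Hence only one pair has a model meeting $P$. After deleting it, both (a) and (b) apply to every branch, and $k\le1+(w-1)=w$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both bounds of this section hold for arbitrary branch decompositions, not only for layouts.

\subsection{A bound for every host}

As in the lower bounds of Kang, Kwon, Str{\o}mme and Telle \cite{KKST} and of Mengel \cite{Men}, we start from a balanced cut.

\begin{theorem}\label{thm:lower}
For every $H$, some $H$-graph has mim-width at least $\lceil\ell(H)/2\rceil$.
\end{theorem}

\begin{proof}
Let $\ell=\ell(H)$ and $p=3\ell+1$. Subdivide every edge $2p$ times and fix a spanning tree of $H$. For each edge outside the tree, call its first $p$ and its last $p$ subdivision nodes two \emph{legs}. For each leaf of $H$, the leaf and the $p-1$ nodes nearest to it form another leg. There are $2\beta+d_1=\ell$ legs, and the other nodes form a connected set $C$. Number the nodes of the $i$-th leg $z_{i,1},\dots,z_{i,p}$, starting next to $C$.

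The graph $G$ has two kinds of vertices. Each $x\in K=\{1,\dots,p\}^\ell$ is a vertex with model $C\cup\{z_{i,j}: j\le x_i\}$. For all $i,j$ there is a vertex $y_{i,j}$ with model $\{z_{i,j},z_{i,j+1}\}$, or $\{z_{i,p}\}$ if $j=p$. So $y_{i,1},\dots,y_{i,p}$ is a path, and $x$ is adjacent to $y_{i,j}$ exactly when $j\le x_i$.

Every branch decomposition has a cut $(A,B)$ with at least $|K|/3$ vertices of $K$ on each side. By symmetry, the set $I=\{i: y_{i,p}\in B\}$ has size at least $\lceil\ell/2\rceil$.

The grid $K$ has $\ell p^{\ell-1}<|K|/3$ axis-parallel lines. So some $u\in A\cap K$ is not the last element of $A\cap K$ on any line through it. For each $i$, choose $x^i\in A\cap K$ that exceeds $u$ in coordinate $i$ and agrees with $u$ elsewhere.

For $i\in I$, let $j\ge x^i_i$ be least with $y_{i,j}\in B$, and put $b_i=y_{i,j}$. Put $a_i=x^i$ if $j=x^i_i$, and $a_i=y_{i,j-1}$ otherwise. Then $a_i\in A$ is adjacent to $b_i$. For $i'\ne i$, the vertex $a_{i'}$ either lies on another leg or has $i$-th coordinate $u_i<j$, so it is not adjacent to $b_i$. This is a matching of size $|I|$.
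\end{proof}

Together with Theorems~\ref{thm:free}--\ref{thm:tree}, this gives the following.

\begin{corollary}
If $H$ is a tree with $\ell$ leaves, then $\mu(H)=\lceil\ell/2\rceil$. If $H$ has no leaves, then
\[
\|H\|-|H|+1\le\mu(H)\le\|H\|+|H|/2+1.
\]
For every $H$, the algorithm of Theorem~\ref{thm:free} lays out each $H$-graph with width less than $16\mu(H)$.
\end{corollary}

\subsection{The number of edges is not an upper bound}

In the proof of Theorem~\ref{thm:upper}, a node of odd degree costs $1/2$ more than half its degree. We show that part of this loss cannot be avoided.

\begin{theorem}\label{thm:const}
There are arbitrarily large simple graphs $H$ with $\mu(H)>1.059\|H\|$.
\end{theorem}

\begin{proof}
Take seven classes of $k$ \emph{hubs}, and make all $7k$ hubs pairwise adjacent. For each choice of one hub from every class, add a \emph{center} and join it to these seven hubs by edges called \emph{spokes}. This is $H$. It has $N=k^7$ centers and $(7+o(1))N$ edges as $k\to\infty$. Obtain $F$ by subdividing every spoke three times.

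A \emph{petal} is a path of $F$ that starts at a hub, ends at a subdivision node, and contains no second hub. It belongs to the center whose spokes it uses. Each center has $7\cdot3+7\cdot6\cdot3=147$ petals, so there are $m=147N$ in all.

The graph $G$ has a \emph{point} with model $\{x\}$ for each subdivision node $x$. It also has a \emph{triple} for each ordered triple of petals, whose model is the union of the three. This union is connected because the hubs are pairwise adjacent.

Fix a small $\delta>0$, let $k$ be large in terms of $\delta$, and consider any branch decomposition of $G$. A petal is \emph{poor} in $X\subseteq V(G)$ if it occurs in fewer than $\delta^2m^2/3$ triples of $X$. The set $X$ is \emph{rich} if fewer than $\delta m$ petals are poor in it.

\begin{claim}
The decomposition has a cut $(A,B)$ with both sides rich.
\end{claim}
\begin{proof}
Suppose that $V(G)$ is partitioned into $X_1,X_2,X_3$ and none of them is rich. Choose a set $U_i$ of $s=\lceil\delta m\rceil$ petals that are poor in $X_i$. Then $X_i$ contains fewer than $s\delta^2m^2/3\le s^3/3$ of the $s^3$ triples in $U_1\times U_2\times U_3$. This cannot hold for all three $i$.

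So each non-leaf vertex of the decomposition can select an incident edge with a rich set behind it. A single vertex of $G$ is not rich, so the selected edges join non-leaf vertices. There are fewer such edges than non-leaf vertices. Hence some edge is selected by both of its ends.
\end{proof}

An ordered pair of petals \emph{serves} a petal $\pi$ on a side of the cut if the three petals, in some order, form a triple on that side. Choose $t$, depending only on $\delta$, with $(1-\delta^2/9)^t\le\delta/4$.

\begin{claim}
One can choose $t$ pairs of petals for $A$ and $t$ pairs for $B$ with the following properties. The $4t$ chosen petals are pairwise disjoint. On each side, every petal is served by a pair chosen for that side, apart from at most $3\delta m$ exceptional petals in total.
\end{claim}
\begin{proof}
Choose the pairs uniformly and independently. A petal that is not poor on a side is served there by at least $\delta^2m^2/9$ ordered pairs. So the expected number of petals that are unserved on a side where they are not poor is at most $\delta m/2$. With probability at least $1/2$, there are at most $\delta m$ of them. Fewer than $2\delta m$ petals are poor on some side. Finally, two chosen petals share a hub or belong to the same center with probability $O(t^2/k)$, which tends to zero.
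\end{proof}

Call the chosen petals \emph{anchors}. A center is \emph{good} if none of its petals is exceptional and none of its hubs lies on an anchor. At least $(1-441\delta-4t/k)N$ centers are good, and their petals are disjoint from all anchors.

Give each spoke of a good center a \emph{type}: the side, $A$ or $B$, that contains at least two of its three points. Fix two such points. The one closer to the hub is \emph{near} and the other is \emph{far}.

Choose uniformly at random one of the $70$ ways to assign the seven classes to the two sides so that each side gets at least three. Every hub takes the side of its class, except that the hub of an anchor takes the side for which the anchor was chosen. A spoke is \emph{active} if its type differs from the side of its hub.

At each good center we will pick one spoke $f$. Let $c$ be the side of its hub. We select the following petals:
\begin{itemize}
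\item for each active spoke $e\ne f$, the petal along $e$ from its hub to its near point;
\item for each spoke $e\ne f$ whose type is not $c$, the petal that runs along $f$, through the center, and on to the far point of $e$.
\end{itemize}
Each selected petal ends at a point on the side opposite to that of its hub, and this point lies on no other selected petal. Selected petals whose hubs have different sides are disjoint.

For each selected petal, take a triple on the side of its hub that consists of this petal and two anchors of that side. Pair this triple with the point at the end of the petal. Triples taken on different sides have disjoint models, distinct points are non-adjacent, and each triple contains no selected end point but its own. So these pairs form a matching of $(A,B)$.

It remains to count. A good center contributes its number of active spokes plus a \emph{gain}. The gain is the number of spokes whose type is not $c$, reduced by $2$ if $f$ is active. By symmetry, suppose that $a\ge4$ of its spokes have type $A$. Depending on $f$, the gain is
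\[
\begin{cases}
a&\text{if $f$ has type $B$ and its hub has side $B$,}\\
a-2&\text{if $f$ has type $A$ and its hub has side $B$,}\\
7-a&\text{if $f$ has type $A$ and its hub has side $A$.}
\end{cases}
\]
We pick $f$ to maximize the gain. At least three of the seven hubs have side $B$, so the second option is available whenever $a\ge5$.
\begin{itemize}
\item If $a\ge6$, the gain is at least $4$.
\item If $a=5$, the gain is at least $3$, and it is $5$ with probability at least $1/2$. Its expectation is at least $4$.
\item If $a=4$, the gain is $4$ unless the hubs of all three spokes of type $B$ have side $A$. This happens for five of the $70$ assignments. Four of them give gain $3$ and one gives gain $2$. The expectation is $4-6/70$.
\end{itemize}
Each spoke is active with probability $1/2$. So a good center contributes at least $7/2+4-6/70=519/70$ pairs in expectation, and the cut has width at least
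\[
\frac{519}{70}\Bigl(1-441\delta-\frac{4t}k\Bigr)N .
\]
Since $\|H\|=(7+o(1))N$ and $519/490>1.059$, this exceeds $1.059\|H\|$ when $\delta$ is small and $k$ is large.
\end{proof}

\end{document}
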